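\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{D}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{R}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation Properties of $C^{k,\omega}$ Spaces and Their Preduals]{On Approximation Properties of ${\mathbf C^{k,\omega}}$ Spaces and Their Geometric Preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_b^{k,\omega}(S)$ be the geometric predual of the space of traces of $C_b^{k,\omega}(\RR^n)$ on a closed set $S\subset\RR^n$. A.~Brudnyi proved that it has the bounded approximation property. We show that it has the metric approximation property if $S=\RR^n$ or $k=0$, whereas for $k\ge1$ and $\omega(t)=t$ its approximation constant can be arbitrarily large. The counterexample rests on the fact, proved here, that $W^{m,\infty}(\RR^2)$, $m\ge1$, fails the approximation property. We also find all $\omega$ for which $C_b^{k,\omega}(\RR^n)$, $n\ge2$, has this property, and answer Godefroy's question on Lipschitz-free spaces over subsets of finite-dimensional normed spaces.
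\end{abstract}

\maketitle

\section{Formulation of Main Results}

\subsection{Geometric Preduals}
All spaces are real, operators are linear and bounded, and $\RR^n$ carries the Euclidean norm. A \emph{modulus of continuity} is a positive function $\omega$ on $(0,\infty)$ such that $\omega(t)$ and $t/\omega(t)$ are nondecreasing and $\omega(0+)=0$. It is continuous and subadditive, and
\begin{equation}\label{om}
\min\{1,s\}\,\omega(t)\le\omega(st)\le\max\{1,s\}\,\omega(t),\qquad s,t>0.
\end{equation}
The space $C_b^{k,\omega}(\RR^n)$ consists of the $C^k$ functions with finite norm
\[
\|f\|:=\max\Bigl\{\max_{|\alpha|\le k}\sup_x|D^\alpha f(x)|,\ \max_{|\alpha|=k}\sup_{x\ne y}\frac{|D^\alpha f(x)-D^\alpha f(y)|}{\omega(\|x-y\|)}\Bigr\}.
\]
Their restrictions to a closed set $S\subset\RR^n$, with the quotient norm, form the space $C_b^{k,\omega}(S)$. The closed span of the evaluations $\delta_x$, $x\in S$, in $C_b^{k,\omega}(\RR^n)^*$ is the \emph{geometric predual} $G_b^{k,\omega}(S)$. Its dual is isometrically $C_b^{k,\omega}(S)$, see \cite[Th.\,1.2]{B}.

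\subsection{Metric Approximation Property}
A Banach space has the \emph{approximation property} (AP) if its identity is a limit of finite rank operators, uniformly on compact sets. It has the $\lambda$-AP if these operators can be taken of norm at most $\lambda$. The $1$-AP is called the \emph{metric approximation property} (MAP).

Brudnyi \cite[Th.\,1.8]{B} proved that $G_b^{k,\omega}(\RR^n)$ has the $\lambda$-AP with $\lambda=1+C(k,n)/\omega(\infty)$, and noted that the MAP remains undecided for bounded $\omega$. For other sets $S$ his constant is multiplied by the norm of a linear extension operator, so the bound depends on $n$ even for $k=0$. Our first result gives the optimal constant in two cases.

\begin{Th}\label{T1}
Let $\omega$ be any modulus of continuity.
\begin{enumerate}
\item The space $G_b^{k,\omega}(\RR^n)$ has the MAP for all $k$ and $n$.
\item The space $G_b^{0,\omega}(S)$ has the MAP for every closed set $S\subset\RR^n$.
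\end{enumerate}
\end{Th}

It is natural to expect that all spaces $G_b^{k,\omega}(S)$ have the MAP. This is false for every $k\ge1$.

\begin{D}
A modulus $\omega$ is \emph{nearly linear} if there is a sequence $r_j\to0$ such that $\omega(tr_j)/\omega(r_j)\to t$ for all $t\in(0,1]$. It is \emph{nearly constant} if the same holds with the limit $1$ in place of $t$. It is \emph{$k$-critical} if it is nearly linear, or if $k\ge1$ and it is nearly constant.
\end{D}

Moduli equal to $t$ or $t\log(1/t)$ near $0$ are nearly linear, and those equal to $1/\log(1/t)$ near $0$ are nearly constant. The moduli $t^a$, $0<a<1$, are neither.

\begin{Th}\label{T2}
Let $k\ge1$ and let $\omega$ be $k$-critical, e.g., $\omega(t)=t$. For every $\lambda\ge1$ there are $n$ and a closed set $S\subset\RR^n$, the graph of a map $\RR^2\to\RR^{n-2}$, such that $G_b^{k,\omega}(S)$ fails the $\lambda$-AP.
\end{Th}

\begin{R}
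Thus the dependence on $n$ in \cite[Th.\,1.8\,(2)]{B} can be removed for $k=0$ but not for any $k\ge1$. We do not decide whether all $G_b^{k,\omega}(S)$ have the MAP when $k\ge1$ and $\omega$ is not $k$-critical.
\end{R}

\subsection{Approximation Property of ${\mathbf C_b^{k,\omega}(\RR^n)}$}
In \cite[Rem.\,1.9]{B} it is recorded as an open question, even for $k=0$, whether the spaces $C_b^{k,\omega}(\RR^n)$ themselves have the AP. We settle it for all $n\ge2$.

\begin{Th}\label{T3}
Let $n\ge2$. The space $C_b^{k,\omega}(\RR^n)$ has the AP if and only if $\omega$ is not $k$-critical. In particular, the Sobolev spaces $W^{m,\infty}(\RR^n)$, $m\ge1$, fail the AP.
\end{Th}

The positive half is routine; for power moduli it goes back to Ciesielski \cite{C}. All our negative results come from the next theorem. Let $\DD\subset\RR^2$ be the open unit disk. Let $W_m$ be $W^{m,\infty}(\DD)$ modulo polynomials of degree less than $m$, with the norm $\max_{|\alpha|=m}\|D^\alpha f\|_\infty$. Let $Z_m\subset W_m$ consist of the functions vanishing outside $\frac12\DD$.

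\begin{Th}\label{T4}
For each $m\ge1$ there is a compact set $\cK\subset Z_m$ such that every finite rank operator $R:Z_m\to W_m$ satisfies $\|Rf-f\|>1$ for some $f\in\cK$.
\end{Th}

\subsection{Lipschitz-Free Spaces}
For a pointed metric space $M$, let $\Lip_0(M)$ be the space of Lipschitz functions vanishing at the base point. Its predual spanned by the evaluations is the Lipschitz-free space $\cF(M)$. Godefroy \cite{G} asked whether $\cF(M)$ has the MAP for every closed subset $M$ of a finite-dimensional normed space.

This was known for the whole space \cite{GK}, for a class of compact sets containing the convex ones \cite{PS}, for purely $1$-unrectifiable sets \cite{AGPP}, and for $C^1$ submanifolds \cite{ST}. For arbitrary subsets of an $n$-dimensional space, Lancien and Perneck\'a \cite{LP} obtained the $Cn$-AP, and the $C\sqrt n$-AP in the Euclidean case. There are compact metric spaces whose free spaces fail the AP \cite{GO}. Recently OpenAI \cite{O} constructed, for each $\lambda$, a bounded uniformly discrete space whose free space fails the $\lambda$-AP. Neither kind of example lies in a finite-dimensional space, and we do not use them.

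\begin{Th}\label{T5}
\begin{enumerate}
\item $\cF(M)$ has the MAP for every subset $M$ of the Euclidean space $\RR^n$.
\item For every $\lambda\ge1$ there are $N$ and a compact set $M\subset\ell_1^N$ such that $\cF(M)$ fails the $\lambda$-AP.
\end{enumerate}
\end{Th}

\section{Proofs of Theorems \ref{T1} and \ref{T5}\,(1)}

Let $\Psi$ map $S$ into a finite-dimensional subspace of $G_b^{k,\omega}(S)$, and let $f\mapsto\langle f,\Psi(\cdot)\rangle$ be an operator of norm $\kappa$ on $C_b^{k,\omega}(S)$. By duality, $\delta_x\mapsto\Psi(x)$ extends to a finite rank operator of norm $\kappa$. So the MAP follows once we find such maps with $\Psi_j(x)\to\delta_x$ for all $x\in S$ and $\limsup\kappa_j\le1$. The same criterion applies to $\cF(M)$.

\subsection{Proof of Theorem \ref{T1}\,(1)}
Fix $x_0\in\RR^n$ and a smooth $\rho:\RR^n\to[0,1]$ with $\rho(x)=1$ for $\|x\|\le1$ and $\rho(x)=0$ for $\|x\|\ge2$. Put $\rho_\ell(x):=\rho(x/\ell)$ and
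\[
\Pi_\ell f:=\rho_\ell f\quad(k\ge1),\qquad \Pi_\ell f:=\rho_\ell f+(1-\rho_\ell)f(x_0)\quad(k=0).
\]

\begin{Lm}\label{cut}
As operators on $C_b^{k,\omega}(\RR^n)$, $\limsup_{\ell\to\infty}\|\Pi_\ell\|\le1$.
\end{Lm}

\begin{proof}
Let $\|f\|\le1$. All derivatives of $\Pi_\ell f$ of order $\le k$ are bounded by $1+O(1/\ell)$. Let $|\alpha|=k$, and put $u:=D^\alpha f$ if $k\ge1$ and $u:=f-f(x_0)$ if $k=0$. Then $D^\alpha\Pi_\ell f=\rho_\ell u+h$. Here $h$ is constant if $k=0$, while $h$ and $\nabla h$ are $O(1/\ell)$ if $k\ge1$. By \eqref{om}, $h$ contributes $O(1/\ell)$ to the norm.

We have $\inf u\le0\le\sup u$; for $k\ge1$ this holds because $u$ is a partial derivative of a bounded function. Hence $\rho_\ell u$ takes values in $[\inf u,\sup u]$, an interval of length at most $\min\{2,\omega(\infty)\}$. Given $\varepsilon>0$, choose $A$ so that this minimum is at most $(1+\varepsilon)\omega(A)$. Over distances $t\ge A$ the increments of $\rho_\ell u$ are then at most $(1+\varepsilon)\omega(t)$. Over distances $t<A$ they are at most $\omega(t)+Ct/\ell\le\bigl(1+\frac{CA}{\ell\omega(A)}\bigr)\omega(t)$.
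\end{proof}

Let $k\ge1$, let $\varphi_r$ be a standard mollifier of radius $r$, and put $\Psi(x):=\int\varphi_r(x-z)\rho_\ell(z)\delta_z\,dz$. The associated operator $f\mapsto\varphi_r*\Pi_\ell f$ has norm at most $\|\Pi_\ell\|$. The Riemann sums of the integral have finite-dimensional ranges. They converge to $\Psi$ uniformly together with their $x$-derivatives of order $\le k+1$, so their operators converge in norm. Letting $\ell\to\infty$ and $r\to0$ proves part (1) for $k\ge1$. The case $k=0$ is contained in part (2). \qed

\subsection{Smoothing of Lipschitz Maps}
We use the decomposability bundle of Alberti and Marchese \cite[Th.\,1.1 and Sec.\,5]{AM}. To every finite Borel measure $\mu$ on $\RR^n$ it assigns a Borel field of linear subspaces $V(x)\subset\RR^n$ with the following properties.
\begin{itemize}
\item[(A1)] If $u:\RR^n\to\RR$ is Lipschitz, then for $\mu$-a.e.\ $x$ its restriction to $x+V(x)$ is differentiable at $x$.
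\item[(A2)] If $\tau\in L^\infty(\mu;\RR^n)$ and $\operatorname{div}(\tau\mu)$ is a finite measure, then $\tau(x)\in V(x)$ for $\mu$-a.e.\ $x$.
\end{itemize}

\begin{Lm}\label{meas}
Let $X$ be a Banach space and let $\psi:\RR^n\to X$ be $L$-Lipschitz, and $1$-Lipschitz on a compact set $M$. Put $b:=1$ on $M$ and $b:=L+1$ elsewhere. For every finite Borel measure $\mu$ with compact support there are $\phi_j\in C^1(\RR^n;X)$ such that $\phi_j\to\psi$ uniformly and $\int(\|D\phi_j\|-b)_+\,d\mu\to0$.
\end{Lm}

\begin{proof}
Let $P(x)$ be the orthogonal projection onto $V(x)$ and let $d:=\operatorname{dist}(\cdot,M)$. Since $d$ attains its minimum on $M$, (A1) gives $d(x+h)=o(\|h\|)$, $h\in V(x)$, for $\mu$-a.e.\ $x\in M$. Fix $\theta\in(0,1)$. By Egorov's theorem there are finitely many disjoint compact sets $M_a\subset M$ on which this relation is uniform, with $\mu(M\setminus\bigcup M_a)<\theta$. We may also arrange that, on $M_a$, $P(x)$ is within $\theta$ of the orthogonal projection onto a fixed subspace $V_a$.

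Let $\varphi_a$ be the product of standard mollifiers of radius $r$ on $V_a$ and of radius $\theta r$ on $V_a^\perp$. If $r$ is small, then $d(x-z)\le3\theta r$ for $x\in M_a$ and $z\in\operatorname{supp}\varphi_a$. For a norm one $\xi\in X^*$, let $u$ be a $1$-Lipschitz extension of $\xi\circ\psi|_M$ to $\RR^n$. Then $|\xi\circ\psi-u|\le(L+1)d$. For a unit vector $v\in V_a$ we have $\|D_v\varphi_a\|_{L^1}\le C/r$, whence
\[
|D_v(\xi\circ\psi*\varphi_a)(x)|\le|D_v(u*\varphi_a)(x)|+3\theta r(L+1)\,C/r\le1+C\theta,\qquad x\in M_a.
\]
Here and below $C$ depends only on $n$ and $L$. As $\|P(x)\|\le1$, we get $\|D(\psi*\varphi_a)(x)P(x)\|\le1+C\theta$ on $M_a$.

Take a smooth partition of unity $\{\chi_a\}$ with bounded derivatives and $\chi_a=1$ near $M_a$, and put $\psi_1:=\sum_a\chi_a\cdot(\psi*\varphi_a)$. Since $\sum D\chi_a=0$, for small $r$ we have $\|\psi_1-\psi\|\le\theta$ and $\|D\psi_1\|\le L+1$ everywhere. Consequently,
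\begin{equation}\label{tang}
\int(\|D\psi_1\,P\|-b)_+\,d\mu\le C\theta\mu(M)+L\theta.
\end{equation}

We remove the remaining directions by a duality argument (cf.\ \cite{BBS}). Consider the pairs $(u,\nabla u)$, $u\in C_c^\infty(\RR^n)$, in $C_0(\RR^n)\times L^1(\mu;\RR^n)$. A functional $(\sigma,\tau)$ annihilating them satisfies $\operatorname{div}(\tau\mu)=\sigma$, so $\tau\in V$ a.e.\ by (A2). By the Hahn--Banach theorem their closure contains $(0,w)$ whenever $w\perp V$ a.e. Applying this to the rows of $P-I$, we find $H_j\in C_c^\infty(\RR^n;\RR^n)$ with $H_j\to0$ uniformly and $I+DH_j\to P$ in $L^1(\mu)$. The maps $\psi_1\circ(\id+H_j)$ converge uniformly to $\psi_1$, and their derivatives converge to $D\psi_1\,P$ in $L^1(\mu)$. Since $\theta$ is arbitrary, \eqref{tang} proves the lemma.
\end{proof}

\begin{Prop}\label{smooth}
Let $M\subset\RR^n$ be compact, $X$ a Banach space, and let $\psi:M\to X$ satisfy $\|\psi(x)-\psi(y)\|\le\omega(\|x-y\|)$. For every $\varepsilon>0$ there is a map $\tilde\psi$ of $\RR^n$ into a finite-dimensional subspace of $X$ such that
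\[
\|\tilde\psi(x)-\psi(x)\|\le\varepsilon,\qquad\|\tilde\psi(x)-\tilde\psi(y)\|\le(1+\varepsilon)\,\omega(\|x-y\|),\qquad x,y\in M.
\]
\end{Prop}

\begin{proof}
Whitney's construction \cite[Ch.\,VI]{St} extends $\psi$ to $\RR^n$ with $\|\psi(x)-\psi(y)\|\le L\omega(\|x-y\|)$ for some $L\ge1$. Let $c:=\lim_{t\to0}t/\omega(t)$, and let $\Omega$ be the compact set of triples $(x,v,t)$ with $\|v\|=1$, $t\ge0$ and $x,\,x+tv\in M$. For $\phi\in C^1(\RR^n;X)$ put
\[
\Delta\phi(x,v,t):=\frac{\|\phi(x+tv)-\phi(x)\|}{\omega(t)}\quad(t>0),\qquad\Delta\phi(x,v,0):=c\,\|D_v\phi(x)\|.
\]
This is continuous on $\Omega$ and convex in $\phi$. Let $\mathcal C$ be the convex set of $\phi\in C^1(\RR^n;X)$ with $\max_M\|\phi-\psi\|<\varepsilon$. It suffices to find $\phi\in\mathcal C$ with $\max\Delta\phi<1+\varepsilon$, since $\phi$ is a $C^1$ limit of its Bernstein polynomials on a cube containing $M$.

Suppose there is no such $\phi$. Separate $\{u\in C(\Omega):\max u<1+\varepsilon\}$ from the convex set of functions majorizing some $\Delta\phi$, $\phi\in\mathcal C$. This gives a probability measure $\nu$ on $\Omega$ with
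\begin{equation}\label{sep}
\int\Delta\phi\,d\nu\ge1+\varepsilon\quad\text{for all }\phi\in\mathcal C.
\end{equation}
If $c=0$, the mollifications $\phi_j$ of $\psi$ satisfy $\Delta\phi_j\le L$ and $\limsup\Delta\phi_j\le1$ pointwise. By Fatou's lemma this contradicts \eqref{sep}.

If $c>0$, we rescale $\psi$ and $\omega$ so that $c=1$. Then $\omega(t)\le t$, and $t/\omega(t)\le A$ on $\Omega$ for some $A$. Let $\mu$ be the image of $\nu\times ds$ under $(x,v,t,s)\mapsto x+stv$, $0\le s\le1$, and take $\phi_j$ from Lemma \ref{meas}. Integration along segments gives $\Delta\phi_j\le w+\varepsilon_j$. Here $0\le\varepsilon_j\to0$ in $L^1(\nu)$, $w=1$ on $\{t=0\}$, and $w=A(L+1)$ on $\{t>0\}$. On $\{t>0\}$ we also have $\limsup\Delta\phi_j\le1$ pointwise. Fatou's lemma for $\min\{\Delta\phi_j,w\}$ again contradicts \eqref{sep}.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}\,(2) and \ref{T5}\,(1)}
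Let $x_0\in S$ and $\ell>\|x_0\|$. Apply Proposition \ref{smooth} to the map $x\mapsto\delta_x\in G_b^{0,\omega}(S)$ on $M:=\{x\in S:\|x\|\le2\ell\}$, and put $\Psi:=\rho_\ell\tilde\psi+(1-\rho_\ell)\tilde\psi(x_0)$. Let $f\in C_b^{0,\omega}(S)$, $\|f\|\le1$. By McShane's extension and truncation, $\langle f,\tilde\psi(\cdot)\rangle|_M$ extends to $F\in C_b^{0,\omega}(\RR^n)$ with $\|F\|\le1+\varepsilon$. On $S$ we have $\langle f,\Psi(\cdot)\rangle=\Pi_\ell F$. Letting $\ell\to\infty$ and $\varepsilon\to0$, we obtain Theorem \ref{T1}\,(2) from Lemma \ref{cut}.

For Theorem \ref{T5}\,(1) we may assume that $M$ is closed and has base point $0$. As in \cite{GK}, use instead $\rho_\ell(x):=\min\{1,(2-\log\|x\|/\log\ell)_+\}$. Multiplication by this function has norm at most $1+1/\log\ell$ on $\Lip_0(\RR^n)$. Apply Proposition \ref{smooth} with $\omega(t)=t$ on $\{x\in M:\|x\|\le\ell^2\}$, take $\Psi:=\rho_\ell\cdot(\tilde\psi-\tilde\psi(0))$, and argue as before. \qed

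\section{Proof of Theorem \ref{T4}}

We follow the scheme of Enflo \cite{E} (see also \cite{Sz}). We define a sequence of averaged traces of $R$ in which the first term is large, consecutive terms are close, and the terms tend to $0$ if $R$ has finite rank. The traces are taken along trees of segments resembling Laakso's graphs \cite{La}. The segments are labelled by graphs of polynomials, as in the designs of \cite{NW}.

Write $W=W_m$ and $Z=Z_m$. In this section $C$ denotes constants depending only on $m$, and $g_0$ is a sufficiently large integer, also depending only on $m$.

\subsection{Trees of Segments}
For integers $g\ge g_0$ put
\[
p_g=2^g,\quad P_g=2^{g^2},\quad d_g=2^{4g^2},\quad q_g=2^{2^{g^3}},\quad K_g=\sqrt{q_g},\quad\eta_g=4^{-g}.
\]
Then
\begin{equation}\label{par}
p_{g_0}\cdots p_g\le P_g,\quad q_g^{d_g}>q_{g+1}^2,\quad P_g(K_g+1)\le\eta_gq_g,\quad\frac{P_gd_g}{\log K_g}=o(\eta_g).
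\end{equation}

Let $\FF_g$ be the field with $q_g$ elements. A \emph{type} of generation $g$ is a point of $\FF_g^2$. A \emph{pattern} of generation $g$ is a polynomial over $\FF_g$ of degree at most $d_g$. The graphs of two different patterns share at most $d_g$ types. By \eqref{par} we can assign to the types $i\in\FF_{g+1}^2$ distinct nonzero patterns $\pi^i$ of generation $g$ with zero constant term. Put $I_i:=\{\pi^i+c:c\in\FF_g\}$. These classes are disjoint and contain no constants, and the graphs of the patterns in one class partition $\FF_g^2$.

For a horizontal segment $e$ of length $|e|$, let $B(e)$ be the open disk with diameter $e$, and $KB(e)$ its concentric dilate. For each integer $L>g_0$ choose a horizontal segment $o_L$, so that the disks $B(o_L)$ are disjoint and lie in $\frac14\DD$. Put $H_L:=\sum_{g=g_0}^LP_g$ and $\theta_L:=1/(L^2H_L)$.

We build a tree of horizontal segments, called \emph{nodes}, with root $o_L$. Each node other than the root has a generation $g\in[g_0,L]$ and a type of that generation. The \emph{chain} of a node consists of the node and its ancestors. To a node $e$ we attach one \emph{rail} for each of the following patterns:
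\begin{itemize}
\item[(a)] the constant patterns of generation $L$, provided that the chain of $e$ has fewer than $P_L$ nodes of generation $L$;
\item[(b)] the patterns in $I_i$, provided that $e$ has generation $g+1>g_0$ and type $i$, and its chain has fewer than $P_g$ nodes of generation $g$.
\end{itemize}
The rails of $e$ are disjoint closed horizontal segments in $B(e)$ whose endpoints are within $\theta_L|e|$ of those of $e$. Choose disjoint open neighbourhoods $U(\gamma)\subset B(e)$ of these rails $\gamma$.

A rail $\gamma$ with a pattern $\pi$ of generation $g$ is divided into $Nq_g$ equal segments, which are children of $e$. They receive generation $g$ and the types $(t,\pi(t))$, where $t$ runs periodically through $\FF_g$ along the rail. We take $N$ so large that
\begin{equation}\label{nest}
K_gB(e')\subset U(\gamma)\subset B(e)\quad\text{for every node }e'\text{ on }\gamma.
\end{equation}
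A chain has at most $H_L$ nodes besides the root, so each tree is finite.

The \emph{rank} of a rail of generation $g$ is the number of nodes of generation $g$ in the chain of any node on it. It lies between $1$ and $P_g$. Of two rails with equal generation and rank, neither descends from the other. Nodes on one rail have disjoint disks $B(e)$, so \eqref{nest} shows that
\begin{equation}\label{disj}
\text{distinct rails of equal generation and rank have disjoint sets }U(\gamma).
\end{equation}
This holds for all the trees taken together. In particular, every point lies in at most $P_g(K_g+1)$ of the disks $K_gB(e)$ with $e$ of generation $g$.

\subsection{Flattening Operators}
Fix a smooth $\chi:\RR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For a node $e$ of generation $g$ with midpoint $z$, put
\[
\chi_e(x):=\chi\Bigl(\frac{\log(2\|x-z\|/|e|)}{\log K_g}\Bigr).
\]
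Then $\chi_e=0$ on $B(e)$, $\chi_e=1$ outside $K_gB(e)$, and $|D^\beta\chi_e(x)|\le C\|x-z\|^{-|\beta|}/\log K_g$ for $1\le|\beta|\le m$. For a family $\cB$ of nodes of one generation put $\chi_\cB:=\prod_{e\in\cB}\chi_e$.

We use two kinds of families, each drawn from all the trees. For a type $l$ of generation $g$, $\cB_l$ consists of all nodes of generation $g$ and type $l$. For a pattern $\pi$ of generation $g$, $\cB_\pi$ consists of the nodes of generation $g$ whose type lies on the graph of $\pi$ and whose rail has a pattern \emph{different} from $\pi$.

\begin{Lm}\label{flat}
For each of these families $\cB$ there is an operator $\Lambda_\cB:Z\to Z$ such that
\[
\|D^\alpha\Lambda_\cB f-\chi_\cB D^\alpha f\|_\infty\le\eta_g\|f\|,\qquad|\alpha|=m.
\]
\end{Lm}

\begin{proof}
On any rail the nodes of $\cB$ have at most $d_g$ types, and the midpoints of nodes of one type are at least $q_g|e|$ apart. Split $\cB$ by the rank of the rail and then, within each rail, by type. By \eqref{nest} and \eqref{disj}, this partitions $\cB$ into at most $P_gd_g$ subfamilies $\cB'$, each with disjoint disks $K_gB(e)$. For such a subfamily put
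\[
\Lambda'f:=f-\sum_{e\in\cB'}(1-\chi_e)(f-T_ef),
\]
where $T_ef$ is the Taylor polynomial of $f$ of degree $m-1$ at the midpoint $z$ of $e$. We have $|D^\beta(f-T_ef)(x)|\le C\|f\|\,\|x-z\|^{m-|\beta|}$ for $|\beta|\le m$. The terms live on disjoint disks in $\frac14\DD$ with radii tending to $0$, so the series converges in $C^{m-1}$. By the Leibniz rule, $\Lambda'f\in Z$ and $\|D^\alpha\Lambda'f-\chi_{\cB'}D^\alpha f\|_\infty\le C\|f\|/\log K_g$.

Let $\Lambda_\cB$ be the composition of the operators $\Lambda'$. Its error is at most $\bigl((1+C/\log K_g)^{P_gd_g}-1\bigr)\|f\|$, which is at most $\eta_g\|f\|$ by \eqref{par}.
\end{proof}

We write $\chi_l,\Lambda_l$ and $\chi_\pi,\Lambda_\pi$ for the objects attached to $\cB_l$ and $\cB_\pi$. For $i\in\FF_{g+1}^2$ let $\bar\Lambda_i$ be the mean of $\Lambda_\pi$ over $\pi\in I_i$.

\begin{Lm}\label{alg}
Let $i\in\FF_{g+1}^2$ and $f,\phi\in Z$.
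\begin{enumerate}
\item $\|\bar\Lambda_i-\id\|\le2\eta_g$.
\item $\bigl\|q_g^{-2}\sum_{l\in\FF_g^2}\pm(f-\Lambda_lf)\bigr\|\le2\eta_g\|f\|$ for every choice of signs.
\item If $\pi\in I_i$ and $l$ lies on the graph of $\pi$, then
\[
\|\Lambda_\pi\Lambda_i\phi+f-\Lambda_lf\|\le(1+4\eta_g)\max\{\|\phi\|,\|f\|\}.
\]
\end{enumerate}
\end{Lm}

\begin{proof}
The $q_g$ families $\cB_\pi$, $\pi\in I_i$, are disjoint, and so are the $q_g^2$ families $\cB_l$. Since $1-\chi_\cB\le\sum_{e\in\cB}(1-\chi_e)$, the means of $1-\chi_\pi$ and of $1-\chi_l$ are at most $P_g(K_g+1)/q_g\le\eta_g$. With Lemma \ref{flat} this gives (1) and (2).

For (3) we claim that $\chi_\pi\chi_i\le\chi_l$. Suppose that $x\in K_gB(e')$ for a node $e'$ of type $l$ on a rail with pattern $\pi$. This rail belongs to a node $e$ of type $i$, and $x\in B(e)$ by \eqref{nest}, so $\chi_i(x)=0$. If there is no such $e'$, every factor of $\chi_l(x)$ different from $1$ is also a factor of $\chi_\pi(x)$. This proves the claim.

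By Lemma \ref{flat}, a derivative $D^\alpha$ of order $m$ of the function in (3) equals $\chi_\pi\chi_iD^\alpha\phi+(1-\chi_l)D^\alpha f$, up to an error of at most $4\eta_g\max\{\|\phi\|,\|f\|\}$. The two coefficients are nonnegative with sum at most $1$.
\end{proof}

\subsection{The Compact Set}
Fix $f_0\in Z$ equal to $x_1^m/m!$ on $\frac14\DD$, and put $\cK_{g_0}:=\{f_0\}$. Given $\cK_g$, let $\cK_{g+1}$ consist of all the functions $\phi_s$, $0\le s\le p_g$, produced by the recursion
\begin{equation}\label{rec}
\phi_0=0,\qquad\phi_s=\Lambda_{\pi_s}\Lambda_{i_s}\phi_{s-1}+f-\Lambda_{l_s}f.
\end{equation}
Here $f\in\cK_g$, $i_s\in\FF_{g+1}^2$, $\pi_s\in I_{i_s}$, and $l_s$ lies on the graph of $\pi_s$. Each $\cK_g$ is finite. By Lemma \ref{alg}\,(3), all these functions have norm at most $\|f_0\|\prod_g(1+4\eta_g)^{p_g}\le C$.

Let $\cK'$ consist of $0$, the functions $f_0-\Lambda_lf_0$ with $l\in\FF_{g_0}^2$, and the functions
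\[
2^{-g/2}\phi,\qquad2^{g/2}(\bar\Lambda_i-\id)\Lambda_i\phi\qquad(g\ge g_0,\ \phi\in\cK_{g+1},\ i\in\FF_{g+1}^2).
\]
By Lemma \ref{alg}\,(1), $\cK'$ is a null sequence together with its limit. We show that $\cK:=4\cK'$ is the required set.

Suppose that $R:Z\to W$ has finite rank and $\|Rh-h\|\le\frac14$ for all $h\in\cK'$. Then
\begin{equation}\label{Rb}
\|R\phi\|\le C2^{g/2},\qquad\|R(\bar\Lambda_i-\id)\Lambda_i\phi\|\le C2^{-g/2}\qquad(\phi\in\cK_{g+1},\ i\in\FF_{g+1}^2).
\end{equation}
The constants in \eqref{Rb} do not depend on $R$.

\subsection{Random Descents}
For $h\in W$ and a horizontal segment $e\subset\DD$ with left endpoint $x$ and right endpoint $y$, put
\[
\langle h,e\rangle:=\frac{D_1^{m-1}h(y)-D_1^{m-1}h(x)}{|e|},\qquad\text{so that }|\langle h,e\rangle|\le\|h\|.
\]
Fix $L$ and consider the tree with root $o_L$. If $\gamma$ is a rail of $e$, then $\langle h,\gamma\rangle$ is the mean of $\langle h,e'\rangle$ over the nodes $e'$ on $\gamma$. Also $|\langle h,\gamma\rangle-\langle h,e\rangle|\le C\theta_L\|h\|$.

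A \emph{step} from a node consists of choosing one of its rails and then passing to a uniformly distributed node on that rail. Suppose that $e'$ is reached from $e$ by steps, the rails and the moment of stopping being determined by the past and by independent random choices. There are at most $H_L$ steps, so for every fixed $h\in W$,
\begin{equation}\label{mart}
|\EE\langle h,e'\rangle-\langle h,e\rangle|\le CH_L\theta_L\|h\|=CL^{-2}\|h\|.
\end{equation}

By downward induction on $g$ we define a procedure $\mathsf D_g$ of this kind, leading from a node $e$ to a random node of generation $g$. The procedure $\mathsf D_L$ is one step along a uniformly chosen rail of kind (a). For $g<L$ put $e_0:=e$, and let \emph{round} $s$ consist of two moves:
\begin{itemize}
\item apply $\mathsf D_{g+1}$ to $e_{s-1}$, obtaining a node $a_s$ of type $i_s$;
\item choose $\pi_s\in I_{i_s}$ uniformly and step along the rail of $a_s$ with pattern $\pi_s$, obtaining a node $e_s$ of type $l_s$.
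\end{itemize}
The procedure $\mathsf D_g$ chooses $s\in\{1,\dots,p_g\}$ uniformly, performs $s$ rounds, and stops at $e_s$.

We check that the rails it needs exist. By induction, $\mathsf D_g$ adds to the chain only nodes of generations $j\ge g$, and at most $p_g\cdots p_j$ of generation $j$. Call $e$ \emph{$g$-admissible} if, for each $j\in[g,L]$, its chain has at most $P_j-p_g\cdots p_j$ nodes of generation $j$. An $L$-admissible node has the rails of kind (a). If $g<L$, $e$ is $g$-admissible and $s\le p_g$, then $e_{s-1}$ is $(g+1)$-admissible, and the chain of $a_s$ has fewer than $P_g$ nodes of generation $g$. Hence $\mathsf D_g$ is defined at every $g$-admissible node. By \eqref{par}, the root is $g_0$-admissible.

For a $g$-admissible node $e$, let $e'$ be the outcome of $\mathsf D_g$ and $l$ its type. Put
\[
\beta_g(f,e):=\EE\,\langle R(f-\Lambda_lf),e'\rangle,\qquad b_g:=\max\{|\beta_g(f,e)|:f\in\cK_g,\ e\text{ is $g$-admissible}\}.
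\]

\begin{Lm}\label{step}
For $g_0\le g<L$ we have $b_g\le b_{g+1}+C2^{-g/2}+C\|R\|L^{-2}$.
\end{Lm}

\begin{proof}
Write $\approx$ for equality up to $C2^{-g/2}+C\|R\|L^{-2}$. Let $f\in\cK_g$ and let $e$ be $g$-admissible. Perform all $p_g$ rounds, and define random functions $\phi_s\in\cK_{g+1}$ by \eqref{rec}. Put $u_s:=\EE\langle R\phi_s,e_s\rangle$ and $\psi_s:=\Lambda_{i_s}\phi_{s-1}$.

Condition on the process up to $a_s$, which fixes $\psi_s$. Once $\pi_s$ is chosen, the function $R\Lambda_{\pi_s}\psi_s$ does not depend on the choice of $e_s$ on the rail. So \eqref{mart}, the uniform choice of $\pi_s$, and \eqref{Rb} give, in this order,
\[
\EE\langle R\Lambda_{\pi_s}\psi_s,e_s\rangle\approx\EE\langle R\Lambda_{\pi_s}\psi_s,a_s\rangle=\EE\langle R\bar\Lambda_{i_s}\psi_s,a_s\rangle\approx\EE\langle R\psi_s,a_s\rangle.
\]
Next condition on the process up to $e_{s-1}$, which fixes $\phi_{s-1}$. By the definition of $\beta_{g+1}$ and by \eqref{mart},
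\[
\EE\langle R\psi_s,a_s\rangle=\EE\langle R\phi_{s-1},a_s\rangle-\EE\beta_{g+1}(\phi_{s-1},e_{s-1})\approx u_{s-1}-\EE\beta_{g+1}(\phi_{s-1},e_{s-1}).
\]
Substituting in \eqref{rec}, we get
\[
u_s-u_{s-1}\approx\EE\langle R(f-\Lambda_{l_s}f),e_s\rangle-\EE\beta_{g+1}(\phi_{s-1},e_{s-1}).
\]
Average this over $s=1,\dots,p_g$. The left side becomes $u_{p_g}/p_g$, of modulus at most $C2^{-g/2}$ by \eqref{Rb}. The first term on the right becomes $\beta_g(f,e)$, and the second has modulus at most $b_{g+1}$.
\end{proof}

\subsection{End of the Proof}
Let $e'$ have generation $g_0$ and type $l$. On $B(e')$ we have $\chi_l=0$ and $D_1^mf_0=1$, so $\langle f_0-\Lambda_lf_0,e'\rangle\ge1-C\eta_{g_0}$ by Lemma \ref{flat}. Since $f_0-\Lambda_lf_0\in\cK'$,
\[
b_{g_0}\ge\beta_{g_0}(f_0,o_L)\ge1-C\eta_{g_0}-\tfrac14\ge\tfrac12.
\]
Write $R=\sum_j\xi_j(\cdot)w_j$, a finite sum with $\xi_j\in Z^*$ and $\|w_j\|=1$. The type of the outcome of $\mathsf D_L$ is uniformly distributed on $\FF_L^2$. Hence Lemma \ref{alg}\,(2) yields
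\[
b_L\le\max_{f\in\cK_L}\sum_jq_L^{-2}\sum_{l\in\FF_L^2}|\xi_j(f-\Lambda_lf)|\le C\eta_L\sum_j\|\xi_j\|.
\]
Summing the inequalities of Lemma \ref{step}, we obtain
\[
\tfrac12\le C2^{-g_0/2}+C\|R\|L^{-1}+C\eta_L\sum_j\|\xi_j\|.
\]
Letting $L\to\infty$ gives $\frac12\le C2^{-g_0/2}$, which is false for large $g_0$. This proves Theorem \ref{T4}. \qed

\medskip
Passing to a finite $\frac1{2(\kappa+1)}$-net of $\cK$, we obtain the following form of the theorem.
\begin{itemize}
\item[$(*)$] For each $\kappa$ there are $f_1,\dots,f_N\in Z_m$ such that no finite rank operator $R:Z_m\to W_m$ with $\|R\|\le\kappa$ satisfies $\|Rf_j-f_j\|\le\frac12$ for all $j$.
\end{itemize}

\section{Proof of Theorem \ref{T3}}

In this section and the next, $X:=C_b^{k,\omega}(\RR^2)$.

\subsection{Critical Moduli}
Let $\omega$ be $k$-critical. Put $m:=k+1$ if $\omega$ is nearly linear, and $m:=k$ otherwise.

\begin{Lm}\label{trans}
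There are an operator $Q:X\to W_m$ and uniformly bounded operators $J_r:Z_m\to X$, $0<r\le1$, such that $QJ_rf=f$ and $J_rf$ vanishes outside $r\DD$.
\end{Lm}

\begin{proof}
Take $r_j$ from the definition of a critical modulus, with $r_1\le1$ and $r_{j+1}\le r_j/10$. The closed disks of radius $r_j$ about $x_j:=(4r_j,0)$ are disjoint. If $m=k+1$, put $\varepsilon_j:=1$ and $f_j:=f$. If $m=k$, discard finitely many $r_j$ and choose $\varepsilon_j\to0$, $\varepsilon_j\le\frac14$, with $\omega(r_j)\le2\omega(\varepsilon_jr_j)$. In this case let $f_j$ be the mollification of $f$ at radius $\varepsilon_j$. Put
\[
h_j(x):=r_j^k\,\omega(r_j)\,f_j\bigl((x-x_j)/r_j\bigr).
\]
The derivatives of $h_j$ of order $\le k$ are bounded by $C\omega(r_j)\|f\|$. By \eqref{om}, the increments of those of order $k$ over a distance $t$ are at most
\[
C\|f\|\,\omega(r_j)\min\{1,t/(\varepsilon_jr_j)\}\le2C\|f\|\,\omega(t).
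\]
The supports are disjoint, so $J_rf:=\sum_{5r_j\le r}h_j$ defines uniformly bounded operators.

For $h\in X$ let $T_jh$ be its Taylor polynomial of degree $k$ at $x_j+(r_j,0)$, and put
\[
Q_jh(x):=r_j^{-k}\omega(r_j)^{-1}(h-T_jh)(x_j+r_jx),\qquad x\in\overline\DD.
\]
These functions are bounded by $C\|h\|$ in $C^k(\overline\DD)$. Their derivatives of order $k$ have increments at most $\|h\|\,\omega(r_jt)/\omega(r_j)$ over a distance $t$. If $m=k+1$, the upper limit of this bound is at most $\|h\|t$. In both cases the pointwise limit $Qh$ of $Q_jh$ along a free ultrafilter therefore lies in $W_m$ and has norm at most $C\|h\|$. Finally, $Q_jJ_rf=f_j$ for large $j$, so $QJ_rf=f$.
\end{proof}

If $X$ had the AP, there would be a finite rank operator $T$ on $X$ with $\|Th-h\|\le1/\|Q\|$ on $J_1\cK$. Then $R=QTJ_1$ would contradict Theorem \ref{T4}. For $n>2$ the space $X$ is complemented in $C_b^{k,\omega}(\RR^n)$, as the subspace of functions of the first two variables. So the latter space fails the AP too. For $\omega(t)=t$ it is $W^{k+1,\infty}(\RR^n)$ with an equivalent norm.

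\subsection{Noncritical Moduli}
Suppose that $\omega$ is not $k$-critical. Then there are $\tau<1<c$ such that $\omega(\tau r)\ge c\tau\omega(r)$ for all small $r$. Otherwise we could find $s_j\to0$ with $\omega(s_j/j)\le(1+1/j)\omega(s_j)/j$, and the monotonicity of $\omega(t)/t$ would make $\omega$ nearly linear. Similarly, if $k\ge1$, we may assume that $\omega(\tau r)\le\omega(r)/c$ for small $r$.

Choose $r_0=1$ and $r_j$ with $\omega(r_j)=2^{-j}\omega(1)$. Then $r_{j+1}\le r_j/2$, and the two inequalities above give
\begin{equation}\label{reg}
\sum_{j\le J}2^{-j}/r_j\le C2^{-J}/r_J,\qquad r_{j-1}^k\le Cr_j^k.
\end{equation}
Let $\varphi$ be a real Schwartz function with $\hat\varphi(\xi)=1$ for $\|\xi\|\le1$ and $\hat\varphi(\xi)=0$ for $\|\xi\|\ge2$. Put $\varphi_r:=r^{-n}\varphi(\cdot/r)$. By Taylor's formula and \eqref{om}, $\|f-f*\varphi_r\|_\infty\le Cr^k\omega(r)\|f\|$. Put $\Delta_0f:=f*\varphi_1$ and $\Delta_jf:=f*(\varphi_{r_j}-\varphi_{r_{j-1}})$. By \eqref{reg}, the map $A_1f:=(2^jr_j^{-k}\Delta_jf)_j$ is bounded from $C_b^{k,\omega}(\RR^n)$ to $\ell_\infty(L^\infty(\RR^n))$.

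For $(u_j)$ in the unit ball of the latter space put $A_2(u_j):=\sum_j2^{-j}r_j^k\,u_j*\varphi_{r_j/2}$. The derivatives of the $j$th term of order $\le k$ are bounded by $C2^{-j}$, and those of order $k+1$ by $C2^{-j}/r_j$. For $r_{J+1}<t\le r_J$, the derivatives of order $k$ of the sum thus have increments over the distance $t$ at most
\[
Ct\sum_{j\le J}2^{-j}/r_j+C\sum_{j>J}2^{-j}\le C2^{-J}\le C\omega(t).
\]
For $t>1$ such a bound is trivial. So $A_2$ is bounded into $C_b^{k,\omega}(\RR^n)$. Since $\Delta_jf*\varphi_{r_j/2}=\Delta_jf$, we have $A_2A_1=\id$. Hence $C_b^{k,\omega}(\RR^n)$ is isomorphic to a complemented subspace of an $L^\infty$ space, and has the AP. \qed

\section{Proof of Theorem \ref{T2}}

Figiel and Johnson \cite{FJ} showed how to renorm a space so that a failure of bounded approximation in its dual passes to the space itself. We realize a renorming of this kind as a trace norm.

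\subsection{Construction of the Set}
Let $C_0$ bound $\|Q\|$ and all $\|J_r\|$ in Lemma \ref{trans}. Take $f_1,\dots,f_N$ from $(*)$ for $\kappa:=C_0^2(6\lambda+4)$. For a large $A$ and then a small $r$, put
\[
\Phi:=A\,(J_rf_1,\dots,J_rf_N),\qquad\iota(x):=(x,\Phi(x)),\qquad S:=\iota(\RR^2)\subset\RR^2\times\RR^N.
\]
Let $E\subset X$ be the span of the functions $J_rf_j$. For $h\in X$ and $u\in C_b^{k,\omega}(S)$ put $(Uh)(x,y):=h(x)$ and $Vu:=u\circ\iota$. Then $U:X\to C_b^{k,\omega}(S)$ has norm at most $1$, and $VU=\id$.

\begin{Lm}\label{ren}
For every $A$ and all sufficiently small $r$:
\begin{enumerate}
\item $\|UJ_rf_j\|\le C_1/A$, where $C_1$ depends only on $k$ and $\omega$;
\item $V$ is a bounded operator into $X$, and $\operatorname{dist}(Vu,E)\le2\|u\|$.
\end{enumerate}
\end{Lm}

\begin{proof}
As $r\to0$, the components of $\Phi$ stay bounded in $X$ and vanish outside $r\DD$. Hence all derivatives of $\Phi$ of order $\le k$ tend to $0$ uniformly. In particular $\iota$ is $(1+o(1))$-Lipschitz, and $|y_j|\le1$ on $S$. On $S$ we have $UJ_rf_j=y_j/A=\zeta(y_j)/A$, where $\zeta\in C_c^\infty(\RR)$ is fixed with $\zeta(t)=t$ on $[-1,1]$. This proves (1).

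For (2) let $F\in C_b^{k,\omega}(\RR^{2+N})$, $\|F\|\le1$. It suffices to show that $h:=F\circ\iota-\nabla_yF(0)\cdot\Phi$ has norm at most $1+o(1)$ in $X$, uniformly in $F$. Clearly $|h|\le1+o(1)$. For $1\le|\alpha|\le k$ the chain rule gives
\[
D^\alpha h=(D_x^\alpha F)\circ\iota+\bigl((\nabla_yF)\circ\iota-\nabla_yF(0)\bigr)\cdot D^\alpha\Phi+\cdots.
\]
Each omitted term is a product of some $(D^\beta F)\circ\iota$, $|\beta|\le k$, with at least one factor $D^\gamma\Phi_j$, and all such factors have $|\gamma|<k$. In the algebra $C_b^{0,\omega}(\RR^2)$ the former functions are bounded and the latter tend to $0$. So the omitted terms tend to $0$ there.

The second term has the form $v\cdot w$, where $v$ and $w:=D^\alpha\Phi$ are bounded in $C_b^{0,\omega}$. Moreover, $w$ vanishes outside $r\DD$, and both $\sup_{r\DD}\|v\|$ and $\sup\|w\|$ tend to $0$. For $x\in r\DD$ and any $x'$,
\[
|v(x)\cdot w(x)-v(x')\cdot w(x')|\le\|v(x)\|\,\|w(x)-w(x')\|+\|v(x)-v(x')\|\,\|w(x')\|=o(1)\,\omega(\|x-x'\|).
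\]
So this term also tends to $0$ in $C_b^{0,\omega}$. The first term is bounded by $1$, and for $|\alpha|=k$ its increments are at most $(1+o(1))\,\omega(\|x-x'\|)$ by \eqref{om}.
\end{proof}

\subsection{End of the Proof}
Fix $A\ge2C_0C_1(6\lambda+2)$ and $r$ as in Lemma \ref{ren}. Suppose that $G_b^{k,\omega}(S)$ has the $\lambda$-AP. Choose finitely many $v_i$ in the unit ball of $G_b^{k,\omega}(\RR^2)$ with $\|e\|\le2\max_i|v_i(e)|$ for all $e\in E$. Since $\delta_x\circ V=\delta_{\iota(x)}$, the functionals $v_i\circ V$ belong to $G_b^{k,\omega}(S)$. Approximating the identity on them and taking the adjoint, we get a finite rank operator $T$ on $C_b^{k,\omega}(S)$ with
\[
\|T\|\le\lambda,\qquad|v_i(VTu-Vu)|\le\|u\|\quad\text{for all }u\text{ and }i.
\]
Put $T':=VTU$. For $h\in X$, Lemma \ref{ren}\,(2) gives $e\in E$ with $\|T'h-e\|\le2\lambda\|Uh\|$. Then
\[
|v_i(e-h)|\le(2\lambda+1)\|Uh\|\quad\text{for all }i.
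\]
It follows that $\|e\|\le(4\lambda+4)\|h\|$, so $\|T'\|\le6\lambda+4$. If $h\in E$, it also follows that $\|e-h\|\le(4\lambda+2)\|Uh\|$, so $\|T'h-h\|\le(6\lambda+2)\|Uh\|$.

Thus $R:=QT'J_r$ has finite rank and $\|R\|\le\kappa$. By Lemma \ref{ren}\,(1), $\|Rf_j-f_j\|\le C_0(6\lambda+2)C_1/A\le\frac12$ for all $j$. This contradicts $(*)$. \qed

\section{Proof of Theorem \ref{T5}\,(2)}

We combine the lifting property of $\ell_1^N$ (cf.\ \cite{FJP}) with averaging over a subspace, an idea going back to Lindenstrauss \cite{Li}.

The space $\Lip_0(\overline\DD)$ is $W_1$ with an equivalent norm. By $(*)$ it has a finite-dimensional subspace $E$ such that no finite rank operator on $\Lip_0(\overline\DD)$ of norm at most $4\lambda+3$ is the identity on $E$. We enlarge $E$ to contain the linear functions. Restriction to $E$ defines a quotient map $\beta:\cF(\overline\DD)\to E^*$, and $\Phi(x):=\beta\delta_x$ embeds $\overline\DD$ isometrically in $E^*$.

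Choose $\pi:\ell_1^N\to E^*$ with $\|\pi\|<1$ such that every $u\in E^*$ has a preimage of norm at most $2\|u\|$. Lifting the images of the basis vectors gives $\tilde\pi:\ell_1^N\to\cF(\overline\DD)$ with $\beta\tilde\pi=\pi$ and $\|\tilde\pi\|\le1$. Let $V:=\ker\pi$, let $s$ be a linear right inverse of $\pi$, and put $c:=\|s\|+4$. For a large $\rho$ consider the compact set
\[
M:=\{z\in\ell_1^N:\pi z\in\Phi(\overline\DD),\ \|z\|\le\rho+c\}
\]
with base point $0$. The map $\sigma:=\Phi^{-1}\circ\pi:M\to\overline\DD$ is $1$-Lipschitz. So $\delta_z\mapsto\delta_{\sigma(z)}-\tilde\pi z$ extends to an operator $Y:\cF(M)\to\ker\beta$ with $\|Y\|\le2$.

Suppose that $\cF(M)$ has the $\lambda$-AP. Take a finite rank operator $T$ with $\|T\|\le\lambda$ and $\|T\delta_z-\delta_z\|\le\frac12$ for all $z\in M$. Put $\psi(z):=YT\delta_z+\tilde\pi z$. This map has finite-dimensional range, is $(2\lambda+1)$-Lipschitz, and satisfies $\beta\psi(z)=\pi z$. Also $\|\psi(z)-\delta_{\sigma(z)}\|\le1$, so $\|\psi\|\le2$ on $M$.

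Fix a smooth probability density on $V$ supported in the unit ball, and let $\varphi_\rho$ be its dilate by $\rho$. On $M_0:=\{z\in M:\|z\|\le c\}$ put
\[
\Psi(z):=\int_V\psi(z+v)\varphi_\rho(v)\,dv.
\]
Then $\Psi$ is $(2\lambda+1)$-Lipschitz and $\beta\Psi=\pi$. If $w\in V$ and $z,z+w\in M_0$, then
\[
\|\Psi(z+w)-\Psi(z)\|\le2\|\varphi_\rho(\cdot-w)-\varphi_\rho\|_{L^1}\le C\|w\|/\rho,
\]
with $C$ independent of $\rho$.

For $x,x'\in\overline\DD$ write $s\Phi(x')-s\Phi(x)=u+w$ with $\|u\|\le2\|x-x'\|$ and $w\in V$. Then $\|w\|\le(\|s\|+2)\|x-x'\|$, and the point $s\Phi(x)+w=s\Phi(x')-u$ lies in $M_0$. Hence $x\mapsto\Psi(s\Phi(x))$ has Lipschitz constant at most $2(2\lambda+1)+C(\|s\|+2)/\rho$. This is at most $4\lambda+3$ if $\rho$ was chosen large enough. The formula
\[
(Rf)(x):=\langle f,\Psi(s\Phi(x))-\Psi(0)\rangle
\]
therefore defines a finite rank operator on $\Lip_0(\overline\DD)$ of norm at most $4\lambda+3$. Since $\beta\Psi(s\Phi(x))=\Phi(x)$, it is the identity on $E$. This contradicts the choice of $E$. \qed

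\end{document}
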